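\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Effective junction conditions for kinetic equations]{Effective junction conditions for kinetic equations with measurable coefficients}
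\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of kinetic Hamilton--Jacobi equations on junctions. The Hamiltonian is convex but only measurable in time, position and velocity, and it is not coercive in the direction normal to the junction. The branches may have edges and corners of any codimension. They are coupled by an arbitrary flux-preserving scattering law. For a viscosity adapted to the Hamiltonian, which is the usual one for kinetic Fokker--Planck equations, we prove that every bounded family of solutions converges. The limit is the largest sub-solution of an \emph{effective junction condition} that depends only on the null sets of the scattering law, and it is the value function of a control problem. As an application, the Langevin equation satisfies a Freidlin--Wentzell large deviation principle, from every initial point, for \emph{every} bounded Borel force depending on time and position. The corresponding statement for first order dynamics is false.
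\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kinetic equations on junctions}

The identification of the vanishing viscosity limit at a junction in \cite{in}, and in the works that followed, rests on two hypotheses. The Hamiltonian is discontinuous only across one smooth interface, and it is coercive in the normal derivative. In this paper we dispense with both for equations of kinetic type, in which the control and the noise act on the velocity.

A \emph{junction} $J$ is the disjoint union of finitely many open sets $J_1,\dots,J_N$ of $\R^d$, its branches. We write
\[
z=(x,v),\quad Q=(0,T)\times J\times\R^d,\quad \T=\partial_t+v\cdot D_x,\quad D=D_v,\quad \lv=(1+|v|^2)^{1/2}.
\]
Exponents $q>1$ and $k\ge0$ are fixed throughout.

\medskip\noindent\textbf{Assumption (J).}
\begin{itemize}
\item[\bf (J1).] $\partial J_i=\Gamma_i\cup S_i$. Here $S_i$ is closed, $\Gamma_i=\partial J_i\setminus S_i$ is a smooth hypersurface with $J_i$ locally on one side, and $|\{|x|<R:\dist(x,S_i)<\delta\}|=o(\delta)$ for every $R$. We let $\Gamma$ and $S$ be the disjoint unions of these sets and $n$ the outer normal, and we set
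\[
\Sigma_\pm=\{(x,v)\in\Gamma\times\R^d:\pm v\cdot n(x)>0\},\qquad \Sigma=\Sigma_+\cup\Sigma_- .
\]
\item[\bf (J2).] There is a weight $m>0$, of class $C^1$ on each $\overline{J_i}\times\R^d$, such that
\[
|v\cdot D_xm|+\lv|Dm|\le C_m m,\qquad \int_{J\times\R^d}\lv^km\,dz<\infty,
\]
and the measures $d\mu_\pm=m|v\cdot n|\,d\sigma(x)\,dv$ on $\Sigma_\pm$ are finite.
\item[\bf (J3).] The \emph{scattering law} $K(z,dz')$ is a Markov kernel from $\Sigma_-$ to $\Sigma_+$ that preserves the flux: $\int Kg\,d\mu_-=\int g\,d\mu_+$ for all bounded Borel $g$.
\end{itemize}
The measure $\Pi(dz,dz')=\mu_-(dz)K(z,dz')$ thus has marginals $\mu_-$ and $\mu_+$. For $g$ bounded on $\Sigma_+$ and $\theta>0$ we set
\[
K_\theta[g]=-\theta\log K(e^{-g/\theta}),\qquad K_0[g](z)=\essinf_{K(z,\cdot)}g .
\]
These quantities are non-decreasing in $\theta$.

\medskip\noindent\textbf{Assumption (H).}
\begin{itemize}
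\item[\bf (H1).] $H(t,z,p)$ is Borel on $Q\times\R^d$, and it is convex and $C^1$ in $p$.
\item[\bf (H2).] $C^{-1}|p|^q-C\lv^k\le H(t,z,p)\le C(|p|^q+\lv^k)$.
\item[\bf (H3).] $H(t,z,p)\le C_0$ when $|p|\le\lv^{-1}$, for some $C_0\ge 0$.
\end{itemize}

\medskip
Given $u_0\in L^\infty(J\times\R^d)$, we consider the problem
\begin{equation}\label{eq:visc}
\begin{cases}
\T u^\eps+H(t,z,Du^\eps)=\eps\dv_v\big(D_pH(t,z,Du^\eps)\big)+\eps r^\eps&\text{in }Q,\\
K_\eps[u^\eps_+]\le u^\eps_-\le K_{\theta_\eps}[u^\eps_+]&\text{on }(0,T)\times\Sigma_-,\\
u^\eps(0)=u_0 .
\end{cases}
\end{equation}
Here $r^\eps$ is bounded, $\eps\le\theta_\eps\to0$, and $u^\eps_\pm$ are the traces on $(0,T)\times\Sigma_\pm$. The second line covers every junction condition, linear or not, that lies between these two regularized minima. Solutions are taken in the sense of distributions, in the class
\[
\W=\{g\in L^\infty(Q):Dg\in L^q(Q;m)\}.
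\]
Their traces exist by Lemma~\ref{lem:trace}.

\begin{ex}[The model case]\label{ex:model}
Let $H=\frac12Ap\cdot p+F\cdot p-c$, with $q=k=2$. The matrix $A(t,z)$ is Borel, symmetric, bounded and uniformly elliptic, $c(t,z)$ is Borel and bounded, and $F$ is Borel with
\begin{equation}\label{eq:F}
|F(t,x,v)|\le C\lv,\qquad |F(t,x,v)-F(t,x,v')|\le C|v-v'|.
\end{equation}
For $r^\eps=-\dv_vF$, the right-hand side of \eqref{eq:visc} is $\eps\dv_v(ADu^\eps)$. The function $f=e^{-u^\eps/2\eps}$ then solves the kinetic Fokker--Planck equation
\begin{equation}\label{eq:kfp}
\T f+F\cdot Df=\eps\dv_v(ADf)-\frac{c}{2\eps}f .
\end{equation}
The linear condition $f_-=Kf_+$ reads $u^\eps_-=K_{2\eps}[u^\eps_+]$.
\end{ex}

\begin{ex}[Junctions and billiards]\label{ex:junction}
Take $m=(1+|z|^2)^{-s}$ with $s$ large. The multi-dimensional junction of \cite{in} consists of $N$ copies of $\{x_d>0\}$. For a doubly stochastic matrix $(\alpha_{ij})$, the law
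\[
(Kg)_i(x,v',v_d)=\sum_j\alpha_{ij}\,g_j(x,v',-v_d)
\]
satisfies (J3). Specular reflection in a polyhedron, or in the configuration space of hard spheres, also satisfies (J). So does its mixture with any flux-preserving random reflection.
\end{ex}

\subsection{Main result}

\begin{defn}[Sub-solutions]\label{def:sub}
A function $w\in L^\infty(Q)$ is an \emph{interior sub-solution} if $Dw\in L^q_{\loc}(Q)$ and $\T w+H(t,z,Dw)\le0$ in $\mathcal D'(Q)$. Such a function has traces (Lemma~\ref{lem:linear}). It is a \emph{sub-solution} if in addition $w(0)\le u_0$ and the \emph{effective junction condition}
\begin{equation}\label{eq:eff}
w_-\le K_0[w_+]\quad\text{a.e. on }(0,T)\times\Sigma_-
\end{equation}
holds. Equivalently, $w_-(t,z)\le w_+(t,z')$ for $dt\otimes\Pi$-almost every $(t,z,z')$.
\end{defn}

\begin{thm}[Vanishing viscosity limit]\label{thm:main}
Assume \emph{(J)} and \emph{(H)}. Let $u^\eps\in\W$ solve \eqref{eq:visc}, with $\sup_\eps(\|u^\eps\|_\infty+\|r^\eps\|_\infty)<\infty$.
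\begin{enumerate}[i)]
\item There is a largest sub-solution $u$, and $u^\eps\to u$ in $L^p(Q;m)$ for all $p<\infty$.
\item The function $u$ is the value function of the control problem described in Theorem~\ref{thm:control}.
\item In the model case with $A=\mathrm{Id}$, $u$ is continuous in $Q$ and $u^\eps\to u$ in $L^\infty_{\loc}(Q)$.
\end{enumerate}
\end{thm}

\subsection{Comments on the main result}

The theorem sorts junction conditions into equivalence classes, as \cite{in} does for coercive equations. The limit sees the scattering law only through the null sets of $\Pi$. In Example~\ref{ex:junction}, only the set $\{(i,j):\alpha_{ij}>0\}$ matters.

There is no flux limiter. No condition has to be imposed on the grazing set $\{v\cdot n=0\}$, at the corners $S$, or on the discontinuities of $H$, which may be dense. Changing $H$ on a null set of points $(t,z)$ does not change $u$.

The proof uses neither doubling of variables nor equicontinuity. We show that weak limits of $u^\eps$ are sub-solutions, and that every sub-solution $w$ satisfies $\int e^{(w-u^\eps)/\eps}m\le C$. These two facts force strong convergence.

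\subsection{Comments on assumptions}

The viscosity in \eqref{eq:visc} is tied to $H$, and our results on the plain Laplacian concern the quadratic Hamiltonians of Example~\ref{ex:model}. Convexity is used in both halves of the proof. Assumption (J3) controls the boundary term in the exponential estimate; it excludes inelastic reflections. Assumption (H3) is designed to allow a friction that is linear in $v$.

As in the vanishing viscosity theorem of \cite{in}, the existence of bounded viscous solutions is a hypothesis of Theorem~\ref{thm:main}. We construct the ones needed for the application below. For the linear theory in bounded domains, see \cite{mi,zhu}.

\subsection{An application: large deviations for the Langevin equation}

Let $F$ be a Borel function on $[0,T]\times\R^{2d}$ satisfying \eqref{eq:F}. A typical case is $F=F_0(t,x)-B(t,x)v$, where the force $F_0$ and the friction or magnetic matrix $B$ are bounded and Borel. By Girsanov's theorem, the equation
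\begin{equation}\label{eq:sde}
dX=V\,dt,\qquad dV=F(t,X,V)\,dt+\sqrt\eps\,dW,\qquad (X,V)(0)=z^\eps,
\end{equation}
has a unique weak solution. The classical action is
\[
\En(\eta)=\frac12\int_0^T|\ddot\eta-F(t,\eta,\dot\eta)|^2\,dt ,
\]
with $\En(\eta)=+\infty$ if $\eta\notin H^2$. We relax it using translations by constant vectors $y\in\R^d$:
\begin{equation}\label{eq:rate}
I(\gamma)=\sup_{\delta>0}\ \inf_{\|\eta-\gamma\|_{C^1}<\delta}\ \essinf_{|y|<\delta}\ \En(\eta+y).
\end{equation}

\begin{thm}[Large deviations with a measurable force]\label{thm:ldp}
Assume \eqref{eq:F} and $z^\eps\to z$. The law of $X$ satisfies the large deviation principle in $C^1([0,T];\R^d)$ with speed $1/\eps$. The rate function is good. It equals $I(\gamma)$ if $(\gamma,\dot\gamma)(0)=z$, and $+\infty$ otherwise.
\end{thm}

Inertia is essential here. Proposition~\ref{prop:counter} gives a bounded Borel drift $F(v)$ for which no large deviation principle holds. So the Lipschitz dependence on $v$ cannot simply be dropped, and the analogue of Theorem~\ref{thm:ldp} for $dV=F(V)\,dt+\sqrt\eps\,dW$ is false.

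\subsection{Review of literature}

Flux-limited solutions were introduced by Imbert and Monneau \cite{im}. Imbert and Nguyen \cite{in} classified general junction conditions. They proved that, for two domains, the vanishing viscosity limit is the maximal Ishii solution of Barles, Briani and Chasseigne \cite{bbc}; see also \cite{bbci}. Non-convex Hamiltonians are treated in \cite{ls,fim}, and stratified problems in \cite{bc}. These works rely on coercivity or normal controllability. For control of the acceleration this property fails, and the resulting state constraint problems are studied in \cite{ammt,ach}. Camilli and Siconolfi \cite{cs} developed a theory of coercive equations with measurable Hamiltonians, and our notion of sub-solution is in its spirit.

Large deviations for non-degenerate diffusions with coefficients discontinuous across a hyperplane are due to Bou\'e, Dupuis and Ellis \cite{bde}; see also \cite{chs}, and \cite{kus} in dimension one. For degenerate equations with rough drift, the results we know of concern regimes in which the rough part is of lower order. It is multiplied by $\eps$ in \cite{ch}, and time is short in \cite{ryz}. In Theorem~\ref{thm:ldp} it enters the rate function.

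Our exponential estimate is a nonlinear form of the Davies--Gaffney method \cite{dav}, which was carried over to kinetic equations in \cite{ain}. Exponential weights for convex Hamiltonians appear in \cite{ev}. The idea of pairing such an estimate with a limiting differential inequality comes from the proofs of Varadhan's formula for rough symmetric diffusions \cite{no,hr}. The trace arguments follow \cite{dl,mi,zhu}. What we add is the treatment of a transport term, a junction and a general convex Hamiltonian, all acting at the scale of the large deviations.

\subsection{Organization of the paper}

Section~\ref{sec:sub} deals with traces and sub-solutions. Parts i), ii) and iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:main}, \ref{sec:control} and \ref{sec:unif} respectively. Section~\ref{sec:ld} contains the proof of Theorem~\ref{thm:ldp} and the counterexample.

\subsection{Notation}

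We write $H(p)$ for $H(t,z,p)$, and $q'=q/(q-1)$. By convexity and (H2),
\begin{equation}\label{eq:DH}
|D_pH(p)|\le C\big(|p|^{q-1}+\lv^{k/q'}\big).
\end{equation}
The Lagrangian $L(t,z,a)=\sup_p\{a\cdot p-H(t,z,p)\}$ is bounded on bounded sets. It satisfies $L\ge-C_0$ and $H(p)=\sup_{a\in\Q^d}\{a\cdot p-L(a)\}$. Constants $C$ never depend on $\eps$.

\section{Traces and sub-solutions}\label{sec:sub}

\subsection{Traces}

We say that $g\in L^\infty(Q)$ \emph{has traces} if there are bounded functions $g_\Sigma$ and $g(0)$ such that, as essential limits when $s\to0^+$,
\begin{gather*}
g(t,x-sn(x),v)\to g_\Sigma(t,x,v)\quad\text{in }L^1_{\loc}((0,T)\times\Sigma),\\
g(s,\cdot)\to g(0)\quad\text{in }L^1_{\loc}(J\times\R^d).
\end{gather*}
The restrictions of $g_\Sigma$ to $(0,T)\times\Sigma_\pm$ are denoted by $g_\pm$.

\begin{lem}[Existence of traces]\label{lem:trace}
A function $g\in L^\infty(Q)$ has traces in each of the following cases.
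\begin{enumerate}[i)]
\item For some $a\in\R^d$, $(\T+a\cdot D)g\le h$ with $h$ bounded on bounded sets. The traces are then also the limits of $g$ along almost every integral curve of $\T+a\cdot D$.
\item $g\in\W$ and $\T g=\dv_vG+h$, with $G\in L^{q'}(Q;m)$ and $h\in L^1(Q;m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $(0,T)\times\Sigma$, write $x=\sigma-sn(\sigma)$ and $y=(t,\sigma,v)$. Then $\T+a\cdot D=-(v\cdot n)(\partial_s+Y)$, where $Y$ is a smooth vector field in $y$ depending on $s$, and $v\cdot n\neq0$.

In case i), straighten $\partial_s+Y$ by its flow. One of the functions $g\pm Cs$ is then monotone in $s$ on almost every line. It has a limit as $s\to0$, almost everywhere and in $L^1_{\loc}$. The flow tends to the identity in $C^1$, so the same limit is reached in the original coordinates.

In case ii), take $a=0$. We have $(\partial_s+Y)g=\dv_v\tilde G+\tilde h$, with $\tilde G\in L^{q'}$ and $\tilde h\in L^1$ locally up to $s=0$. Mollify in $y$ only. By the commutator lemma \cite[Lemma II.1]{dl},
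\[
(\partial_s+Y)g_\delta=\dv_v\tilde G_\delta+h_\delta,\qquad h_\delta\to\tilde h\ \text{ in }L^1_{\loc}.
\]
Subtract the equations for $\delta$ and $\delta'$, and multiply by $(g_\delta-g_{\delta'})\varphi(y)$, where $\varphi$ is a cut-off function. Integrate between $s$ and a value $s_0$ at which $g_\delta(s_0)$ converges in $L^2_{\loc}$. Since $g$ is bounded and $Dg_\delta\to Dg$ in $L^q_{\loc}$, we find that $(g_\delta)$ is a Cauchy family in $C([0,s_0];L^2_{\loc})$. This gives the trace.

The initial trace is obtained in the same way, with $s=t$.
\end{proof}

\begin{lem}[Green's inequality]\label{lem:green}
Let $g\in\W$ have traces and satisfy $\T g\le\dv_vG+h$, with $G\in L^{q'}(Q;m)$ and $h\in L^1(Q;m)$. Let $\beta\in C^2(\R)$ be non-decreasing. Let $\varphi\ge0$ either belong to $C^1_c([0,T)\times\overline J\times\R^d)$, or be of the form $\zeta(t)m$ with $\zeta\in C^1_c([0,T))$. Then
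\begin{multline}\label{eq:green}
-\int_Q\beta(g)\T\varphi+\int_0^T\!\!\int_\Sigma\beta(g_\Sigma)\varphi\,v\cdot n-\int_{J\times\R^d}\beta(g(0))\varphi(0)\\
\le\int_Q\Big(\beta'(g)h\varphi-G\cdot D(\beta'(g)\varphi)\Big).
\end{multline}
If $\T g=\dv_vG+h$, then equality holds, for every $\beta\in C^2(\R)$.
\end{lem}

\begin{proof}
First let $\varphi$ have compact support in $Q$. Mollify at scale $\delta$ in $(t,x)$ and at scale $\delta^2$ in $v$. The commutator of this convolution with $\T$, applied to $g$, is bounded by $C\delta\|g\|_\infty$. Multiplying the mollified inequality by $\beta'(g_\delta)\varphi$ and letting $\delta\to0$ gives \eqref{eq:green}. By density we may take $\varphi$ Lipschitz.

We now enlarge the support in four successive steps. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$.
\begin{enumerate}[1.]
\item If the support of $\varphi$ avoids $S$ and $\{t=0\}$, apply the inequality to $\varphi\,\chi(\dist(x,\Gamma)/\delta)$. Since $\T\dist(x,\Gamma)=-v\cdot n$, the integral over $\Sigma$ appears in the limit.
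\item The factor $\chi(t/\delta)$ produces the initial term in the same way.
\item The factor $\chi(\dist(x,S)/\delta)$ produces an error $o(\delta)/\delta$, by (J1).
\item For $\varphi=\zeta m$, use $\psi(x/R)\psi(v/R)$, where $\psi\in C_c^\infty$ equals $1$ near $0$. Its images under $\T$ and $D$ are uniformly bounded and tend to $0$ pointwise. We conclude by (J2) and dominated convergence.
\end{enumerate}
In the case of equality, the sign of $\beta'$ is never used.
\end{proof}

\subsection{Interior sub-solutions}

\begin{lem}[Linear characterization]\label{lem:linear}
A function $w\in L^\infty(Q)$ is an interior sub-solution if and only if
\begin{equation}\label{eq:linear}
(\T+a\cdot D)w\le L(\cdot,a)\quad\text{in }\mathcal D'(Q),\qquad\text{for all }a\in\Q^d .
\end{equation}
In that case $w$ has traces and belongs to $\W$.
\end{lem}

\begin{proof}
Interior sub-solutions satisfy \eqref{eq:linear} by the definition of $L$. Conversely, \eqref{eq:linear} shows that $\T w$ and $Dw$ are Radon measures. Their singular parts satisfy $(\T w)^{s}+a\cdot(Dw)^{s}\le0$ for all $a\in\Q^d$. Hence $(Dw)^{s}=0$ and $(\T w)^{s}\le0$. Taking the supremum over $a$ in the absolutely continuous parts gives $(\T w)^{ac}+H(Dw)\le0$ almost everywhere. By (H2), $Dw\in L^q_{\loc}$, so $w$ is an interior sub-solution.

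Traces exist by Lemma~\ref{lem:trace} i). Finally, test the inequality with $\varphi$ equal to $m$ times the cut-offs of the previous proof and a cut-off near $t=T$. When these are removed one after the other, $\int|\T\varphi|$ stays bounded, by (J1) and (J2). Fatou's lemma and (H2) give $Dw\in L^q(Q;m)$.
\end{proof}

\section{Proof of the main theorem: convergence}\label{sec:main}

We assume the hypotheses of Theorem~\ref{thm:main} and write $B^\eps=D_pH(Du^\eps)$. By \eqref{eq:DH}, $B^\eps\in L^{q'}(Q;m)$.

\begin{prop}[Exponential estimate]\label{prop:exp}
For every sub-solution $w$ there is a constant $C$ such that, for $\eps<1/C_m$ and almost every $t$,
\begin{equation}\label{eq:exp}
\int_{J\times\R^d}\exp\Big(\frac{w(t,z)-u^\eps(t,z)}{\eps}\Big)m(z)\,dz\le C .
\end{equation}
\end{prop}

\begin{proof}
Set $\kappa=1-C_m\eps\in(0,1)$, $g=\kappa w-u^\eps$ and $E=e^{g/\eps}$. The function $g$ belongs to $\W$, has traces, and satisfies
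\[
\T g\le-\eps\dv_vB^\eps+H(Du^\eps)-\kappa H(Dw)-\eps r^\eps .
\]
Apply Lemma~\ref{lem:green} with $\beta(s)=e^{s/\eps}$ and $\varphi=\zeta m$. The right-hand side of \eqref{eq:green} is $\eps^{-1}\int_QE\zeta m\,R$, where
\[
R=H(Du^\eps)+B^\eps\cdot(P-Du^\eps)-\kappa H(Dw)-\eps r^\eps,\qquad P=\kappa Dw+\eps D\log m .
\]
By convexity, the sum of the first two terms of $R$ is at most $H(P)$. By (J2), $P=\kappa Dw+(1-\kappa)p$ with $|p|\le\lv^{-1}$. Convexity and (H3) give $H(P)\le\kappa H(Dw)+C_mC_0\eps$. Therefore $R\le C\eps$.

We turn to the boundary term. The lower bound on $u^\eps_-$ in \eqref{eq:visc} reads $e^{-u^\eps_-/\eps}\le K(e^{-u^\eps_+/\eps})$. Together with \eqref{eq:eff}, it gives
\[
E_-(t,z)\le\int e^{(\kappa w_-(t,z)-u^\eps_+(t,z'))/\eps}K(z,dz')\le\int E_+(t,z')K(z,dz').
\]
By (J3), $\int E_-\,d\mu_-\le\int E_+\,d\mu_+$. The boundary term in \eqref{eq:green} is thus non-negative.

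Let $Y(t)=\int E(t)m\,dz$. Since $|v\cdot D_xm|\le C_mm$, we have shown that
\[
-\int_0^T\zeta'Y\le C\int_0^T\zeta Y+\zeta(0)Y(0)\qquad\text{for all }\zeta\ge0 .
\]
Hence $Y(t)\le e^{Ct}Y(0)$ almost everywhere. Now $|g-(w-u^\eps)|\le C_m\eps\|w\|_\infty$ and $w(0)\le u_0$. So $Y(0)$ is bounded, and \eqref{eq:exp} follows.
\end{proof}

\begin{prop}[Weak limits]\label{prop:weak}
Every weak-$*$ limit point $\bar u$ of $(u^\eps)$ in $L^\infty(Q)$ is a sub-solution.
\end{prop}

\begin{proof}
Lemma~\ref{lem:green} with $\beta(s)=s$ gives
\begin{multline}\label{eq:weak}
-\int_Qu^\eps\T\varphi+\int_0^T\!\!\int_\Sigma u^\eps_\Sigma\varphi\,v\cdot n-\int u_0\varphi(0)+\int_QH(Du^\eps)\varphi\\
=\eps\int_Q(r^\eps\varphi-B^\eps\cdot D\varphi).
\end{multline}
Take $\varphi=\zeta m$, with $\zeta$ non-increasing and tending to $1$ on $[0,T)$. We get $\int H(Du^\eps)m\le C+C\eps\int|B^\eps|m$. By (H2) and \eqref{eq:DH}, for small $\eps$, $Du^\eps$ is bounded in $L^q(Q;m)$ and $B^\eps$ is bounded in $L^{q'}(Q;m)$.

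Along a subsequence, $Du^\eps\rightharpoonup D\bar u$ in $L^q(Q;m)$ and $u^\eps_\Sigma\rightharpoonup U$ weakly-$*$. Convex integral functionals are weakly lower semi-continuous. So for compactly supported $\varphi\ge0$, \eqref{eq:weak} yields
\begin{equation}\label{eq:limit}
-\int_Q\bar u\,\T\varphi+\int_0^T\!\!\int_\Sigma U\varphi\,v\cdot n-\int u_0\varphi(0)+\int_QH(D\bar u)\varphi\le0 .
\end{equation}
In particular $\bar u$ is an interior sub-solution, and it has traces.

Use \eqref{eq:limit} with $\varphi\,(1-\chi(t/\delta))$, where $\varphi$ vanishes near $\partial J$. Letting $\delta\to0$ gives $\bar u(0)\le u_0$. Use it next with $\varphi\,(1-\chi(\dist(x,\Gamma)/\delta))$, where $\varphi$ vanishes near $S$ and near $t=0$. This gives $\int_0^T\!\int_\Sigma(U-\bar u_\Sigma)\varphi\,v\cdot n\le0$, that is,
\begin{equation}\label{eq:layers}
\bar u_-\le U_-\qquad\text{and}\qquad U_+\le\bar u_+ .
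\end{equation}

The upper bound on $u^\eps_-$ in \eqref{eq:visc} implies
\[
\int_0^T\!\!\int\exp\Big(\frac{u^\eps_-(t,z)-u^\eps_+(t,z')}{\theta_\eps}\Big)\Pi(dz,dz')\,dt\le T\mu_-(\Sigma_-).
\]
So the positive part of $u^\eps_-(t,z)-u^\eps_+(t,z')$ tends to $0$ in $L^1(dt\otimes\Pi)$. The marginals of $\Pi$ are $\mu_\pm$, so this difference converges weakly-$*$ in $L^\infty(dt\otimes\Pi)$ to $U_-(t,z)-U_+(t,z')$. Hence $U_-(t,z)\le U_+(t,z')$ almost everywhere. With \eqref{eq:layers}, this is \eqref{eq:eff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
By \eqref{eq:exp}, every sub-solution $w$ satisfies
\begin{equation}\label{eq:onesided}
\int_Q\max(w-u^\eps,0)\,m\le C\eps .
\end{equation}
So every weak-$*$ limit point lies above all sub-solutions. By Proposition~\ref{prop:weak} it is a sub-solution itself. It is therefore the largest one, $u$, and the whole family converges weakly-$*$ to $u$. Taking $w=u$ in \eqref{eq:onesided}, we obtain
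\[
\int_Q|u^\eps-u|\,m=\int_Q(u^\eps-u)\,m+2\int_Q\max(u-u^\eps,0)\,m\to0 .
\]
Since the family is bounded, it converges in $L^p(Q;m)$ for all finite $p$.
\end{proof}

\section{The control problem}\label{sec:control}

Let $\A$ be the countable set of step functions $a:[0,\infty)\to\Q^d$ with finitely many jumps, all at rational times. For $(t,z)\in Q$ and $a\in\A$, let $Z=(X,V)$ solve
\[
\dot X(s)=V(s),\qquad \dot V(s)=a(t-s),\qquad Z(t)=z ,
\]
and let $\tau=\inf\{s\in[0,t]:X([s,t])\subset J\}$. Given a bounded Borel function $g$ on $(0,T)\times\Sigma_-$, the cost of $a$ is
\[
\mathcal C_g(t,z,a)=\int_\tau^tL(s,Z(s),a(t-s))\,ds+
\begin{cases}
u_0(Z(0))&\text{if }X([0,t])\subset J,\\
g(\tau,Z(\tau))&\text{if }\tau>0\text{ and }Z(\tau)\in\Sigma_-,\\
+\infty&\text{otherwise.}
\end{cases}
\]
We use a Borel representative of $u_0$. Fix $M\ge\|u\|_\infty+C_0T$ and set
\[
w_0(t,z)=M-C_0t,\qquad \mathcal Vg=\min\Big(w_0,\inf_{a\in\A}\mathcal C_g(\cdot,a)\Big).
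\]

\begin{thm}[Representation formula]\label{thm:control}
Under the assumptions of Theorem~\ref{thm:main}, the sequence defined by $w_{j+1}=\mathcal V\big(K_0[(w_j)_+]\big)$ decreases to $u$ almost everywhere. If $J=\R^d$, then for almost every $(t,z)$,
\begin{equation}\label{eq:value}
u(t,z)=\inf_{a\in\A}\Big\{u_0(Z(0))+\int_0^tL(s,Z(s),a(t-s))\,ds\Big\}.
\end{equation}
\end{thm}

In other words, trajectories meet the junction transversally and finitely many times. At each meeting they may follow, at no cost, any transition that the scattering law allows.

\begin{lem}[The inflow problem]\label{lem:inflow}
The function $\mathcal Vg$ is the largest interior sub-solution $w$ such that $w\le w_0$, $w(0)\le u_0$ and $w_-\le g$.
\end{lem}

\begin{proof}
The function $W=\mathcal Vg$ is Borel, and it is bounded because $L\ge-C_0$. Let $a\in\Q^d$ be a constant control and let $h\in(0,t)$ be rational. Controls can be concatenated, and $w_0$ satisfies the inequality below because $L\ge-C_0$. Hence
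\begin{equation}\label{eq:dpp}
W(t,z)\le W(t-h,Z(t-h))+\int_{t-h}^tL(s,Z(s),a)\,ds
\end{equation}
whenever $X([t-h,t])\subset J$. The flow of $\T+a\cdot D$ preserves Lebesgue measure. Integrating \eqref{eq:dpp} against a test function, dividing by $h$ and letting $h\to0$ therefore gives \eqref{eq:linear}. So $W$ is an interior sub-solution.

The control $a=0$ gives $W(s+h,x+hv,v)\le g(s,x,v)+Ch$ for $(x,v)\in\Sigma_-$ and small $h$. By Lemma~\ref{lem:trace} i), $W_-\le g$. Likewise $W(0)\le u_0$.

Conversely, let $w$ be as in the statement and let $a\in\Q^d$. By \eqref{eq:linear}, the function $w(s,Z(s))-\int^sL$ is essentially non-increasing along almost every integral curve of $\T+a\cdot D$ in $Q$. So for each $h$, $w$ satisfies \eqref{eq:dpp} for almost every $(t,z)$. By Lemma~\ref{lem:trace} i), we also have $w\le\mathcal C_g(\cdot,a)$ almost everywhere. The flows preserve null sets, so we can chain these inequalities over the finitely many pieces of a control in $\A$. Since $\A$ is countable, $w\le W$ almost everywhere.
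\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
We have $u\le w_0$. If $u\le w_j$, then $u_-\le K_0[u_+]\le K_0[(w_j)_+]$, and Lemma~\ref{lem:inflow} gives $u\le w_{j+1}$. Since $w_1\le w_0$ and the iteration preserves order, $w_j$ decreases to some $w\ge u$.

The inequalities \eqref{eq:linear} pass to the limit, so $w$ is an interior sub-solution. It satisfies $w(0)\le w_1(0)\le u_0$. Moreover, for all $j$ and $dt\otimes\Pi$-almost everywhere,
\[
w_-(t,z)\le(w_{j+1})_-(t,z)\le(w_j)_+(t,z').
\]
By \eqref{eq:linear} with $a=0$, we have $(w_j)_+(t,x,v)\le w_j(t-h,x-hv,v)+Ch$ for almost every $(t,x,v)$ and small $h$, where $C$ is locally uniform and independent of $j$. Letting $j\to\infty$ and then $h\to0$ gives $\inf_j(w_j)_+\le w_+$. Hence $w$ satisfies \eqref{eq:eff}. It is a sub-solution, so $w\le u$.

If $J=\R^d$, then $u=w_1$ for every large $M$, which is \eqref{eq:value}.
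\end{proof}

\section{Locally uniform convergence}\label{sec:unif}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
We compare $u^\eps$, over short times, with solutions of Kolmogorov's equation. The fundamental solution of $\T-\eps\Delta_v$ is
\begin{gather*}
G_s(z',z)=c_d(\eps s^2)^{-d}e^{-\mathcal D_s(z',z)/2\eps},\\
\mathcal D_s(z',z)=\frac{|v-v'|^2}{2s}+\frac6{s^3}\Big|x-x'-s\frac{v+v'}2\Big|^2 .
\end{gather*}
Fix concentric balls $B_1\Subset B_2\Subset B_3\Subset J\times\R^d$ and a cut-off $\psi$ supported in $B_3$ and equal to $1$ on $B_2$. Let $t_0$ vary in a compact subset of $(0,T)$. For small $r$, put
\[
\delta=\sqrt r,\qquad I_r=[t_0-r,t_0+r],\qquad I'_r=(t_0-3r,t_0-2r).
\]
The constants $c$ and $C$ below do not depend on $r$ or $t_0$. We have
\begin{equation}\label{eq:far}
\mathcal D_s(z',z)\ge c/s\qquad\text{for }z\in\overline{B_1},\ z'\in B_3\setminus B_2,\ 0<s\le4r .
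\end{equation}
Define a Lipschitz function on $I_r\times\overline{B_1}$ by
\[
U(t,z)=\essinf_{(s,z')\in I'_r\times B_3}\big\{u(s,z')+\mathcal D_{t-s}(z',z)\big\}.
\]
Since $\mathcal D_{t-s}(\cdot,z)$ vanishes at a point of $B_2$, we have $|U|\le\|u\|_\infty$. By \eqref{eq:far}, all near-minimizers lie in $I'_r\times B_2$. We claim that
\begin{equation}\label{eq:claim}
\limsup_{\eps\to0}\|u^\eps-U\|_{L^\infty(I_r\times B_1)}\le C\sqrt r .
\end{equation}
By part i), the same bound then holds for $u-U$. Since $r$ is arbitrarily small, $u$ is continuous and the convergence is locally uniform.

\emph{Step 1: two linear inequalities.} On $B_3$ we have $|H(p)-\frac12|p|^2|\le\frac\delta2|p|^2+C/\delta$. Set
\begin{align*}
\underline f&=\exp\Big(-\frac{1+\delta}{2\eps}\Big(u^\eps+\frac{C(t-t_0)}\delta\Big)\Big),\\
\overline f&=\exp\Big(-\frac{1-\delta}{2\eps}\Big(u^\eps-\frac{C(t-t_0)}\delta\Big)\Big).
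\end{align*}
The chain rule of Lemma~\ref{lem:green} gives
\[
(\T-\eps\Delta_v)\underline f\le0\le(\T-\eps\Delta_v)\overline f\quad\text{in }(0,T)\times B_3 .
\]
For $|t-t_0|\le3r$, both functions are of the form $\exp(-(u^\eps+O(\sqrt r))/2\eps)$.

If $f$ is either of them, then
\[
(\T-\eps\Delta_v)(\psi f)=\psi(\T-\eps\Delta_v)f+f(v\cdot D_x\psi+\eps\Delta_v\psi)-2\eps\dv_v(fD\psi).
\]
Apply Duhamel's formula between the times $s$ and $t$, and average over $s\in I'_r$. The terms with derivatives of $\psi$ are supported in $B_3\setminus B_2$, and $f\le e^{C/\eps}$. By \eqref{eq:far}, they contribute at most $e^{-c/(r\eps)}$ when $r$, and then $\eps$, are small. So almost everywhere in $I_r\times B_1$,
\begin{equation}\label{eq:duhamel}
\underline f\le\mathcal G\underline f+e^{-c/(r\eps)},\qquad \overline f\ge\mathcal G\overline f-e^{-c/(r\eps)},
\end{equation}
where
\[
\mathcal Gf(t,z)=\frac1r\int_{I'_r}\int G_{t-s}(z',z)\psi(z')f(s,z')\,dz'\,ds .
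\]
For small $r$, the error in \eqref{eq:duhamel} is negligible compared with $e^{-C/\eps}$.

\emph{Step 2: lower bound on $u^\eps$.} By the definition of $U$,
\[
\mathcal G\underline f\le C_r\,\eps^{-d}e^{-(U-C\sqrt r)/2\eps}\int_{I'_r\times B_3}e^{(u-u^\eps)/2\eps}.
\]
The integral is bounded, by Proposition~\ref{prop:exp} with $w=u$. Hence $u^\eps\ge U-C\sqrt r-o(1)$ uniformly.

\emph{Step 3: upper bound on $u^\eps$.} Consider the set
\[
\{(s,z')\in I'_r\times B_2:u(s,z')+\mathcal D_{t-s}(z',z)\le U(t,z)+\sqrt r\}.
\]
By compactness and the continuity of $\mathcal D$ and $U$, its measure is bounded below uniformly in $(t,z)\in I_r\times\overline{B_1}$. By part i), $u^\eps\le u+\sqrt r$ on at least half of it when $\eps$ is small. So $\mathcal G\overline f\ge c_r\,e^{-(U+C\sqrt r)/2\eps}$, and $u^\eps\le U+C\sqrt r+o(1)$ uniformly. This proves \eqref{eq:claim}.
\end{proof}

\section{A large deviation problem}\label{sec:ld}

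\subsection{Proof of Theorem~\ref{thm:ldp}}

By Gronwall's lemma, $V-\sqrt\eps W$ is Lipschitz continuous with constant $C(1+\sqrt\eps\|W\|_\infty)$. The laws of $X$ are therefore exponentially tight in $C^1$. By \cite[Theorem~4.1.11 and Lemma~1.2.18]{dz}, it suffices to estimate
\[
P^\eps_\rho=\PP(\|X-\gamma\|_{C^1}<\rho).
\]
If $(\gamma,\dot\gamma)(0)\ne z$, then $P^\eps_\rho=0$ for small $\rho$ and $\eps$. We thus assume $(\gamma,\dot\gamma)(0)=z$ and prove that
\begin{equation}\label{eq:local}
-I(\gamma)\le\lim_{\rho\to0}\liminf_{\eps\to0}\eps\log P^\eps_\rho,\qquad
\lim_{\rho\to0}\limsup_{\eps\to0}\eps\log P^\eps_\rho\le-I(\gamma).
\end{equation}

\emph{Step 1: the lower bound.} Let $I(\gamma)<\infty$, let $\rho>0$, and let $\delta>0$ be small. By \eqref{eq:rate} and Lebesgue's differentiation theorem, there are $\eta\in H^2$ with $\|\eta-\gamma\|_{C^1}<\delta$ and a ball $B\subset\{|y|<\delta\}$ such that
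\[
\frac1{|B|}\int_B\En(\eta+y)\,dy\le I(\gamma)+\delta .
\]
Put $\tau=\delta^{1/3}$. For $y\in B$ let $\eta_y=\eta+y+\pi_y$, where $\pi_y$ is the $C^1$ function that is cubic on $[0,\tau]$, vanishes on $[\tau,T]$, and makes $(\eta_y,\dot\eta_y)(0)=z^\eps$. For small $\eps$, we have $\|\pi_y\|_{C^1}+\|\ddot\pi_y\|_\infty\le C\tau$.

Let $Q_y$ be the law of $\eta_y+\xi$, where $\xi(t)=\sqrt\eps\int_0^tW$. By Girsanov's theorem, its entropy $\mathcal H_y$ relative to the law of $X$ satisfies
\[
\eps\mathcal H_y=\frac12\E\int_0^T\big|\ddot\eta_y-F(t,\eta_y+\xi,\dot\eta_y+\dot\xi)\big|^2\,dt .
\]
We compare the vector inside the modulus with $\ddot\eta-F(t,\eta+y,\dot\eta)$. On $[0,\tau]$, the difference has norm at most $C\sqrt\tau$ in $L^2(dt\otimes\PP)$. On $[\tau,T]$, it tends to $0$ in $L^2(dy\otimes dt\otimes\PP)$ as $\eps\to0$. Indeed $\xi$ does not depend on $y$, translations are continuous in $L^2_{\loc}(dy)$, and $F$ is Lipschitz in $v$. Averaging over $B$, we can choose $y=y_\eps$ such that
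\[
\limsup_{\eps\to0}\eps\mathcal H_y\le\big(\sqrt{I(\gamma)+\delta}+C\sqrt\tau\big)^2 .
\]
If $\delta$ is small, the $Q_y$-probability $q_\eps$ of the ball of radius $\rho$ around $\gamma$ tends to $1$. The entropy inequality gives $\log P^\eps_\rho\ge-(\mathcal H_y+\log2)/q_\eps$. Letting $\eps\to0$ and then $\delta\to0$ proves the first half of \eqref{eq:local}.

\emph{Step 2: a penalized problem.} Let $c(s,z')=\min(1,|z'-(\gamma,\dot\gamma)(s)|)$. For $s\in[-1,0)$, set $F=0$ and $c(s,\cdot)=c(0,\cdot)$. For $j\ge1$ define
\[
f^\eps(s,z')=\E_{s,z'}\exp\Big(-\frac j\eps\int_s^Tc(t,X_t,V_t)\,dt\Big),
\]
where the process starts from $z'$ at time $s$. We check that Theorem~\ref{thm:main} applies to it.

Write $f^\eps$ as an expectation for the Gaussian process with $F=0$, weighted by the Girsanov density. This density has mean one \cite[Corollary~3.5.16]{ks}. The Gaussian process has a smooth law at times $t>s$. So the Girsanov density is continuous in probability, hence in $L^1$, with respect to $(s,z')$ and with respect to almost everywhere convergence of $F$ under the bound $|F|\le C\lv$. It follows that $f^\eps$ is continuous, and that it is the pointwise limit of the functions associated with smooth bounded approximations of $F$ and $c$.

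These functions are classical solutions of the backward Kolmogorov equation. Multiplying each equation by its solution times $m$, with $m$ as in Example~\ref{ex:junction}, bounds their $v$-gradients in $L^2(m)$ for fixed $\eps$. Passing to the limit, we find that $f^\eps(T-t,x,-v)$ is a weak solution of \eqref{eq:kfp} with initial value $1$. The data are $A=\mathrm{Id}$, viscosity $\eps/2$, force $F(T-t,x,-v)$ and potential $jc(T-t,x,-v)$. Moreover $0\le-\eps\log f^\eps\le j(T+1)$.

By the chain rule and Theorem~\ref{thm:main}, $-\eps\log f^\eps$ converges locally uniformly in $(-1,T)\times\R^{2d}$ to a continuous function $U_j$. By \eqref{eq:value}, for almost every $(s,z')$,
\begin{equation}\label{eq:Uj}
U_j(s,z')=\inf_{a\in\A}\int_s^T\Big(\frac12|\ddot\eta-F(t,\eta,\dot\eta)|^2+jc(t,\eta,\dot\eta)\Big)dt ,
\end{equation}
where $(\eta,\dot\eta)(s)=z'$ and $\ddot\eta(t)=a(t-s)$.

\emph{Step 3: the upper bound.} We have $P^\eps_\rho\le e^{Cj\rho/\eps}f^\eps(0,z^\eps)$. So the second half of \eqref{eq:local} follows if
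\[
I(\gamma)\le\Lambda:=\sup_jU_j(0,z).
\]
Assume $\Lambda<\infty$. Changing the position component of $z'$ translates the path $\eta$ in \eqref{eq:Uj}. So for almost every $(s,z')$ with $s<0$, and for every $a\in\A$, the origin is a Lebesgue point of $y\mapsto\En(\eta+y)$. Choose such points $(s_j,z_j)\to(0,z)$ at which \eqref{eq:Uj} holds and $U_j(s_j,z_j)\le\Lambda+1/j$. Let $\eta_j$ be a path that is optimal in \eqref{eq:Uj} up to $1/j$. Then
\[
\En(\eta_j)\le\Lambda+\frac2j,\qquad\int_0^Tc(t,\eta_j,\dot\eta_j)\,dt\to0 .
\]
By \eqref{eq:F} and Gronwall's lemma, $(\eta_j)$ is bounded in $H^2(0,T)$. Hence $\eta_j\to\gamma$ in $C^1$. The Lebesgue point property gives $\essinf_{|y|<\delta}\En(\eta_j+y)\le\En(\eta_j)$ for every $\delta$. By \eqref{eq:rate}, $I(\gamma)\le\Lambda$. \qed

\begin{ex}[Resting on an interface]
Let $d=1$, $F=\sgn x$ and $\gamma\equiv0$. Approximate $|\cdot|$ by smooth convex functions and integrate by parts. This gives $\int_0^T\ddot\eta\,\sgn(\eta+y)\le2\|\dot\eta\|_\infty$. So $\En(\eta+y)\ge T/2-2\|\dot\eta\|_\infty$ for almost every $y$, with equality when $\eta=0$. Thus $I(\gamma)=T/2$, although $\gamma$ solves Newton's equation in Filippov's sense. For $F=-\sgn x$, small periodic orbits give $I(\gamma)=0$. Formula \eqref{eq:rate} therefore recovers the distinction between singular and regular trajectories of \cite{bbc,bde}, without reference to the interface.
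\end{ex}

\subsection{A counterexample without inertia}

\begin{prop}\label{prop:counter}
Let $d=2$, $T=1$ and $z^\eps=0$. There is a bounded Borel function $F=F(v)$ for which neither $X$ nor $V$ in \eqref{eq:sde} satisfies a large deviation principle with speed $1/\eps$, in $C^1$ and $C^0$ respectively.
\end{prop}

\begin{proof}
Choose $\phi\in C_c^\infty((-2,2))$ with $\phi'=-4$ on $[-1,1]$. Let $\ell\in(0,1/5)$ be small and let $\ell_j=\ell^{j^2}$. Set
\[
b(s)=\sum_{j\ge1}\phi(s/\ell_j-3),\qquad F(v)=\big(b(v_1),\tfrac12b(v_1)^2\big).
\]
The terms of the sum have disjoint supports, so $F$ is bounded.

Suppose that a large deviation principle holds. Its rate function is good, by exponential tightness, and $V_2(1)-\sqrt\eps W_2(1)$ is bounded. By Varadhan's lemma \cite[Theorem~4.3.1]{dz}, $\eps\log\E e^{V_2(1)/\eps}$ has a limit. By Girsanov's theorem, this quantity equals $\frac12+\eps\log N_\eps$, where
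\[
N_\eps=\E\exp\int_0^{1/\eps}b(\eps\omega_t)\,d\omega_t
\]
and $\omega$ is a standard real Brownian motion. We show that $\eps\log N_\eps$ has no limit.

First let $\eps=\ell_j$. With probability bounded below, $|\omega_1-3|<1/2$ and $|\int_0^1b(\eps\omega)\,d\omega|\le C$. Conditionally on this event, $\omega$ stays in $(2,4)$ during $[1,1/\eps]$ with probability at least $ce^{-\pi^2/8\eps}$. On $(2,4)$ we have $b(\eps\omega)=\phi(\omega-3)$. It\^o's formula then shows that the exponent in $N_\eps$ is $2/\eps+O(1)$. Hence, along this sequence,
\[
\liminf\eps\log N_\eps\ge2-\frac{\pi^2}8>\frac12 .
\]

Now let $\eps=\sqrt{\ell_j\ell_{j+1}}$. Write $b=b_1+b_2$, where $b_1$ is the sum of the first $j$ terms. The primitive of $b_1$ vanishing at $0$ is bounded by $C\ell$, and $|b_1'|\le C/\ell_j$. By It\^o's formula,
\[
\int_0^{1/\eps}b_1(\eps\omega)\,d\omega\le\frac{C\ell}\eps+\frac C{\ell_j}=\frac{C\ell+o(1)}\eps .
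\]
The function $b_2(\eps\,\cdot)$ is supported in an interval of length $5\ell_{j+1}/\eps\to0$. So $\E\int_0^1b_2(\eps\omega)^2\,dt\to0$, uniformly in the starting point. The Cauchy--Schwarz inequality and Khas'minskii's lemma, applied on unit time intervals, give
\[
\E\exp\int_0^{1/\eps}b_2(\eps\omega)\,d\omega\le\Big(\E\exp\Big(2\int_0^{1/\eps}b_2(\eps\omega)^2\,dt\Big)\Big)^{1/2}=e^{o(1/\eps)} .
\]
Along this sequence $\limsup\eps\log N_\eps\le C\ell$, which is less than $1/2$ for small $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ach} Y.~Achdou, State constrained optimal control problems with control on the acceleration. Applications to kinetic mean field games, arXiv:2510.07332.

\bibitem{ammt} Y.~Achdou, P.~Mannucci, C.~Marchi and N.~Tchou, Deterministic mean field games with control on the acceleration and state constraints, arXiv:2104.07292.

\bibitem{ain} P.~Auscher, C.~Imbert and L.~Niebel, Fundamental solutions to Kolmogorov-Fokker-Planck equations with rough coefficients: existence, uniqueness, upper estimates, arXiv:2403.17468.

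\bibitem{bbc} G.~Barles, A.~Briani and E.~Chasseigne, A Bellman approach for two-domains optimal control problems in $\R^N$, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013).

\bibitem{bbci} G.~Barles, A.~Briani, E.~Chasseigne and C.~Imbert, Flux-limited and classical viscosity solutions for regional control problems, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem{bc} G.~Barles and E.~Chasseigne, \emph{On Modern Approaches of Hamilton-Jacobi Equations and Control Problems with Discontinuities}, Birkh\"auser, 2024.

\bibitem{bde} M.~Bou\'e, P.~Dupuis and R.~S.~Ellis, Large deviations for small noise diffusions with discontinuous statistics, \emph{Probab. Theory Related Fields} 116 (2000).

\bibitem{cs} F.~Camilli and A.~Siconolfi, Hamilton-Jacobi equations with measurable dependence on the state variable, \emph{Adv. Differential Equations} 8 (2003).

\bibitem{ch} L.~Cheng and X.~Huang, Large deviations principle for SDEs with Dini continuous drifts, arXiv:1812.03331.

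\bibitem{chs} T.-S.~Chiang and S.-J.~Sheu, Large deviation of diffusion processes with discontinuous drift and their occupation times, \emph{Ann. Probab.} 28 (2000).

\bibitem{dav} E.~B.~Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).

\bibitem{dz} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{dl} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

\bibitem{ev} L.~C.~Evans, Some new PDE methods for weak KAM theory, \emph{Calc. Var. Partial Differential Equations} 17 (2003).

\bibitem{fim} N.~Forcadel, C.~Imbert and R.~Monneau, The twin blow-up method for Hamilton-Jacobi equations in higher dimension, arXiv:2401.07741.

\bibitem{hr} M.~Hino and J.~A.~Ram\'irez, Small-time Gaussian behavior of symmetric diffusion semigroups, \emph{Ann. Probab.} 31 (2003).

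\bibitem{im} C.~Imbert and R.~Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).

\bibitem{in} C.~Imbert and V.~D.~Nguyen, Effective junction conditions for degenerate parabolic equations, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{ks} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{kus} A.~Kulik and D.~Sobolieva, Large deviation principle for one-dimensional SDEs with discontinuous coefficients, arXiv:1607.03614.

\bibitem{ls} P.-L.~Lions and P.~E.~Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, \emph{Rend. Lincei Mat. Appl.} 28 (2017).

\bibitem{mi} S.~Mischler, Kinetic equations with Maxwell boundary conditions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010).

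\bibitem{no} J.~R.~Norris, Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds, \emph{Acta Math.} 179 (1997).

\bibitem{ryz} C.~Ren, S.~Yang and T.~Zhang, Small time asymptotics for kinetic SDEs with singular drift, arXiv:2610.21396.

\bibitem{zhu} Y.~Zhu, Regularity of kinetic Fokker-Planck equations in bounded domains, arXiv:2206.04536.

\end{thebibliography}

\end{document}
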